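\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Hecke-type double sums by telescoping]{An elementary proof of Mortenson's Hecke-type double sums for three third order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mortenson's four Hecke-type double sums for the third order mock theta functions $\psi$, $\nu$ and $\phi$. The sums for $1+2\psi(q)$ and $\nu(-q)$ follow from one telescoping sum, the finite $q$-binomial theorem, and Durfee rectangles. With the $q$-Gauss sum in place of Durfee rectangles, the same argument gives the sums for $\phi(q)$ and $\nu(q)$, and those for two mock theta functions of Bringmann, Hikami, and Lovejoy.
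\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Throughout, $0<|q|<1$. For $n=0,1,2,\dots$ and $n=\infty$ we write
\[
(x)_n=(x;q)_n:=\prod_{0\le i<n}(1-xq^i),
\]
and we set $1/(q)_n:=0$ for $n<0$. Two products will appear under their names from \cite{M}:
\[
\overline{J}_{1,4}=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty},\qquad
J_{1,2}=\frac{(q)_\infty}{(-q)_\infty}.
\]
Finally, $\varepsilon_0:=1$ and $\varepsilon_N:=0$ for $N\ge1$.

\section{Introduction}

Mock theta functions are usually defined by Eulerian series, while their modular behaviour is more easily read from other representations, such as Hecke-type double sums. Here we consider the third order functions
\[
\psi(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},\qquad
\nu(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(-q;q^2)_{n+1}},\qquad
\phi(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n}.
\]
Andrews \cite{A2} found a Hecke-type double sum for $\psi(q)$. Mortenson \cite{M} then found four more double sums for these functions, of which the first two are as follows.

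\begin{theorem}[{\cite[Theorem 1.5]{M}}]\label{thm:one}
We have
\begin{align}
1+2\psi(q)&=\frac1{(q)_\infty}\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})\sum_{j=-n}^nq^{-\binom{j+1}2},\label{eq:psi}\\
\nu(-q)&=\frac1{(q)_\infty}\sum_{n\ge0}(-1)^nq^{2n^2+2n}\sum_{j=-n}^nq^{-\binom{j+1}2}.\label{eq:numinus}
\end{align}
\end{theorem}

He grouped the other two with double sums for the functions
\[
\overline\phi_0(q):=\sum_{n\ge0}q^n(-q)_{2n+1},\qquad
\overline\phi_1(q):=\sum_{n\ge0}q^n(-q)_{2n}
\]
of Bringmann, Hikami, and Lovejoy \cite{BHL}.

\begin{theorem}[{\cite[Theorem 1.7]{M}}]\label{thm:two}
We have
\begin{align}
\overline J_{1,4}\,\phi(q)&=\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})\sum_{j=-n}^n(-1)^jq^{-3j^2/2+j/2},\label{eq:phi}\\
\overline J_{1,4}\,\nu(q)&=\sum_{n\ge0}(-1)^nq^{2n^2+2n}\sum_{j=-n}^n(-1)^jq^{-3j^2/2+j/2},\label{eq:nu}\\
J_{1,2}\big(1+q\overline\phi_0(q)\big)&=\sum_{n\ge0}q^{4n^2+n}(1-q^{6n+3})\sum_{j=-n}^n(-1)^jq^{-3j^2-j},\label{eq:phi0}\\
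J_{1,2}\,\overline\phi_1(q)&=\sum_{n\ge0}q^{4n^2+3n}(1-q^{2n+1})\sum_{j=-n}^n(-1)^jq^{-3j^2-j}.\label{eq:phi1}
\end{align}
\end{theorem}

In \cite{M}, each of the double sums \eqref{eq:psi}--\eqref{eq:nu} is converted into Appell--Lerch sums, in three cases by the expansion theorems of Hickerson and Mortenson \cite{HM}. The result is compared with formulas that go back to Watson, and the remaining theta quotients are shown to cancel. Mortenson mentions \cite[Corollary 6]{A2} as an alternative tool for Theorem \ref{thm:one}. For \eqref{eq:phi0} and \eqref{eq:phi1} he quotes two Bailey pairs from \cite{A1}.

Later work has relied on basic hypergeometric transformations. Liu \cite{Liu} reproved Andrews' formula from a general $q$-series expansion. Chen and Wang \cite{CW} combined Liu's expansion with Watson's ${}_8\phi_7$ transformation to treat many mock theta functions, including those of third order. Their new series for $\psi$ and $\nu$ are matched with the earlier ones through Appell--Lerch sums. Garvan \cite{G} obtained other double sums for all the third order functions; see also Ji and Zhao \cite{JZ}.

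We prove both theorems without Appell--Lerch sums, theta function identities, the transformations of Liu and Watson, or any quoted Bailey pair. We do not even need the triple product identity. The idea is that the inner sums over $j$ are partial sums, so summation by parts removes them. What remains is an instance of the finite $q$-binomial theorem. One finite sum evaluated in this way gives all of Theorem \ref{thm:one}, and a second gives all of Theorem \ref{thm:two}. The identities of \cite{M} involving the universal mock theta function are not needed and are not treated here.

The ingredients have the following sources. The interchange of summations in Lemma \ref{lem:swap} is Bailey's transform \cite{B}, and its use for Hecke-type expansions of mock theta functions is due to Andrews \cite{A1}. Up to normalization, our two finite sums are known Bailey pairs: \eqref{eq:beta1} is a special case of a pair of Andrews and Hickerson \cite[Section 2]{AH}, and \eqref{eq:beta2} is the pair from \cite{A1} that Mortenson uses for \eqref{eq:phi1}. Building Bailey pairs from partial sums of simpler ones is an idea of Lovejoy \cite{L1,L2}; this and the work of Lovejoy and Osburn \cite{LO} are the closest in method to Lemma \ref{lem:tel}. Our contribution is the simplification: each pair is verified directly from a polynomial identity in two variables, and one further polynomial identity lets each pair yield the companion formulas as well.

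Section \ref{sec:prelim} contains the three classical sums that we use and two short lemmas. Theorems \ref{thm:one} and \ref{thm:two} are proved in Sections \ref{sec:one} and \ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

Define
\[
v_{N,n}:=\frac1{(q)_{N-n}(q)_{N+n}},\qquad
w_{N,n}:=\frac1{(q)_{N-n}(q)_{N+n+1}}.
\]
For $0\le n\le N$ we abbreviate $X:=q^{N-n}$ and $Y:=q^{N+n+1}$. Then $XY=q^{2N+1}$, and the definitions give
\begin{equation}\label{eq:XY}
\begin{gathered}
v_{N,n}=(1-Y)\,w_{N,n},\qquad v_{N,n+1}=(1-X)\,w_{N,n},\\
w_{N-1,n}=(1-X)(1-Y)\,w_{N,n}.
\end{gathered}
\end{equation}

\subsection{Three classical sums}
The finite $q$-binomial theorem \cite[Theorem 3.3]{A0} states that
\[
\sum_{k=0}^m\frac{(-z)^kq^{\binom k2}}{(q)_k(q)_{m-k}}=\frac{(z)_m}{(q)_m}.
\]
Put $m=2N$, $z=q^{-N}$ and $k=N+j$. Since $(q^{-N})_{2N}=0$ for $N\ge1$, we obtain
\begin{equation}\label{eq:binom}
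\sum_{j=-N}^N(-1)^jq^{\binom j2}v_{N,j}=\varepsilon_N.
\end{equation}

Next, fix $m\ge0$ and sort partitions by the largest rectangle with $k$ rows and $k+m$ columns that fits in the Ferrers diagram. To the right of this Durfee rectangle is a partition with at most $k$ parts, and below it is one with parts at most $k+m$. Hence
\[
\sum_{k\ge0}\frac{q^{k(k+m)}}{(q)_k(q)_{k+m}}=\frac1{(q)_\infty}.
\]
With $m=2n+1$ and $N=n+k$, this reads
\begin{equation}\label{eq:durfee}
\sum_{N\ge n}q^{N^2+N}w_{N,n}=\frac{q^{n^2+n}}{(q)_\infty}.
\end{equation}

The third sum is needed only for Theorem \ref{thm:two}. The $q$-Gauss sum \cite[Corollary 2.4]{A0} states that
\[
\sum_{k\ge0}\frac{(A)_k(B)_k}{(q)_k(C)_k}\Big(\frac C{AB}\Big)^k
=\frac{(C/A)_\infty(C/B)_\infty}{(C)_\infty\,(C/(AB))_\infty},\qquad |C|<|AB|.
\]
Let $0<|ab|<1$, and put $A=q^{n+1}/a$, $B=q^{n+1}/b$, $C=q^{2n+2}$ and $N=n+k$. The sum becomes
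\begin{equation}\label{eq:gauss}
\sum_{N\ge n}\delta_Nw_{N,n}=\delta_n\,\frac{(aq^{n+1})_\infty(bq^{n+1})_\infty}{(q)_\infty(ab)_\infty},
\quad\text{where }\ \delta_N=\prod_{i=1}^N(a-q^i)(b-q^i).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{lem:tel}
Let $c_j$, $j\in\mathbb Z$, be nonzero numbers with $c_{-j}=c_j$. Then for $N\ge0$,
\[
\sum_{n=0}^N\big(c_nv_{N,n}-c_{n+1}v_{N,n+1}\big)\sum_{j=-n}^n\frac{(-1)^jq^{\binom j2}}{c_j}=\varepsilon_N.
\]
\end{lemma}

\begin{proof}
For fixed $j$, the sum over $|j|\le n\le N$ telescopes to $c_{|j|}v_{N,|j|}=c_jv_{N,j}$, because $v_{N,N+1}=0$. The factor $c_j$ cancels and leaves \eqref{eq:binom}.
\end{proof}

\begin{lemma}\label{lem:swap}
Suppose that $\sum_{n\ge0}|q^{-n}\alpha_n|$ and $\sum_{N\ge0}|\delta_N|$ converge. Put $\beta_{-1}:=0$ and, for $N,n\ge0$,
\begin{gather*}
\beta_N:=\sum_{n=0}^N\alpha_nw_{N,n},\qquad
\gamma_n:=\sum_{N\ge n}\delta_Nw_{N,n},\\
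\beta_N^*:=q^{-N}\big((1+q^{2N+1})\beta_N-\beta_{N-1}\big).
\end{gather*}
Then
\begin{align}
\sum_{n\ge0}\alpha_n\gamma_n&=\sum_{N\ge0}\delta_N\beta_N,\label{eq:swap}\\
\sum_{n\ge0}q^{-n}(1+q^{2n+1})\,\alpha_n\gamma_n&=\sum_{N\ge0}\delta_N\beta^*_N.\label{eq:swapstar}
\end{align}
\end{lemma}

\begin{proof}
The numbers $w_{N,n}$ are bounded, so the double series $\sum\delta_N\alpha_nw_{N,n}$ converges absolutely. Summing it in both orders gives \eqref{eq:swap}. Next, multiply
\[
X+Y=1+XY-(1-X)(1-Y)
\]
by $q^{-N}\alpha_nw_{N,n}$ and sum over $0\le n\le N$. By \eqref{eq:XY},
\[
\sum_{n=0}^Nq^{-n}(1+q^{2n+1})\,\alpha_nw_{N,n}=\beta_N^*,
\]
and the same interchange gives \eqref{eq:swapstar}.
\end{proof}

Both sequences $\alpha_n$ used below satisfy $|\alpha_n|\le2(2n+1)|q|^{n(n+1)/2}$, and each choice of $\delta_N$ is absolutely summable by the ratio test. The hypotheses of Lemma \ref{lem:swap} will therefore always hold.

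\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Take $c_j=(-1)^jq^{j^2}$. The inner sum in Lemma \ref{lem:tel} is then
\[
s_n:=\sum_{j=-n}^nq^{-\binom{j+1}2}.
\]
We apply Lemma \ref{lem:swap} with $\alpha_n=(-1)^nq^{n^2+n}s_n$. To find $\beta_N$, multiply
\[
1-XY-(1-X)(1-Y)=X(1-Y)+Y(1-X)
\]
by $(-1)^nq^{n^2+n}w_{N,n}$. By \eqref{eq:XY}, the result is
\[
(-1)^nq^{n^2+n}\big((1-q^{2N+1})w_{N,n}-w_{N-1,n}\big)
=q^N\big(c_nv_{N,n}-c_{n+1}v_{N,n+1}\big).
\]
Now multiply by $s_n$ and sum over $0\le n\le N$. Lemma \ref{lem:tel} gives
\[
(1-q^{2N+1})\beta_N-\beta_{N-1}=\varepsilon_N.
\]
Hence
\begin{equation}\label{eq:beta1}
\beta_N=\frac1{(q;q^2)_{N+1}},
\end{equation}
and $\beta_N^*=\varepsilon_N+2q^{N+1}\beta_N$.

Choose $\delta_N=q^{N^2+N}$, so that $\gamma_n=q^{n^2+n}/(q)_\infty$ by \eqref{eq:durfee}. Then \eqref{eq:swap} becomes
\[
\frac1{(q)_\infty}\sum_{n\ge0}(-1)^nq^{2n^2+2n}s_n=\sum_{N\ge0}\frac{q^{N^2+N}}{(q;q^2)_{N+1}}=\nu(-q),
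\]
and \eqref{eq:swapstar} becomes
\[
\frac1{(q)_\infty}\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})s_n
=1+2\sum_{N\ge0}\frac{q^{(N+1)^2}}{(q;q^2)_{N+1}}=1+2\psi(q).
\]
These are \eqref{eq:numinus} and \eqref{eq:psi}. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

This time take $c_j=q^{2j^2}$. The inner sum in Lemma \ref{lem:tel} is
\[
t_n(q):=\sum_{j=-n}^n(-1)^jq^{-3j^2/2-j/2}=\sum_{j=-n}^n(-1)^jq^{-3j^2/2+j/2}.
\]
We apply Lemma \ref{lem:swap} with $\alpha_n=q^{2n^2+n}(1-q^{2n+1})t_n(q)$. Multiply
\[
(X-Y)\big(1-(1-X)(1-Y)\big)=X^2(1-Y)-Y^2(1-X)
\]
by $q^{2n^2+2n-N}w_{N,n}$. By \eqref{eq:XY}, the result is
\[
q^{2n^2+n}(1-q^{2n+1})\big(w_{N,n}-w_{N-1,n}\big)
=q^N\big(c_nv_{N,n}-c_{n+1}v_{N,n+1}\big).
\]
Multiplying by $t_n(q)$ and summing over $0\le n\le N$, we get $\beta_N-\beta_{N-1}=\varepsilon_N$ from Lemma \ref{lem:tel}. Hence
\begin{equation}\label{eq:beta2}
\beta_N=1\qquad(N\ge0),
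\end{equation}
and $\beta_N^*=\varepsilon_N+q^{N+1}$. It remains to choose $\delta_N$.

For \eqref{eq:phi} and \eqref{eq:nu}, take $a=-b=\sqrt q$ in \eqref{eq:gauss}. Then $\delta_N=(-q)^N(q;q^2)_N$ and
\[
\gamma_n=\frac{(-q)^n(q;q^2)_n(q^{2n+3};q^2)_\infty}{(q)_\infty(-q)_\infty}
=\frac{(-q)^n}{(1-q^{2n+1})\,\overline J_{1,4}}.
\]
For $|x|<1$ put $F(x):=\sum_{N\ge0}(q;q^2)_Nx^N$. Identities \eqref{eq:swap} and \eqref{eq:swapstar} become
\begin{align*}
\sum_{n\ge0}(-1)^nq^{2n^2+2n}t_n(q)&=\overline J_{1,4}\,F(-q),\\
\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})t_n(q)&=\overline J_{1,4}\,\big(1+qF(-q^2)\big).
\end{align*}
We identify the right-hand sides by an iteration found in Fine's book \cite{F}. Comparing coefficients shows that $(1-x)F(x)=1-qxF(q^2x)$. After $K$ iterations the remainder is $(-x)^Kq^{K^2}F(q^{2K}x)/(x;q^2)_K$, which tends to $0$. Therefore
\[
F(x)=\sum_{k\ge0}\frac{(-x)^kq^{k^2}}{(x;q^2)_{k+1}}.
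\]
Thus $F(-q)=\nu(q)$ and $1+qF(-q^2)=\phi(q)$, which proves \eqref{eq:nu} and \eqref{eq:phi}.

For \eqref{eq:phi0} and \eqref{eq:phi1}, replace $q$ by $q^2$ in $\alpha_n$, in Lemma \ref{lem:swap} and in \eqref{eq:gauss}. We still have $\beta_N=1$, and now $\beta_N^*=\varepsilon_N+q^{2N+2}$. Take $a=-1$ and $b=-q$. Then $\delta_N=q^N(-q;q)_{2N}$ and
\[
\gamma_n=\frac{q^n(-q;q)_{2n}(-q^{2n+2};q)_\infty}{(q^2;q^2)_\infty(q;q^2)_\infty}
=\frac{q^n}{(1+q^{2n+1})\,J_{1,2}}.
\]
So $J_{1,2}\,\alpha_n\gamma_n=q^{4n^2+3n}(1-q^{2n+1})t_n(q^2)$, and \eqref{eq:swap} is \eqref{eq:phi1}. Finally, add $q$ times \eqref{eq:swap} to \eqref{eq:swapstar}. Since
\[
\big(q+q^{-2n}(1+q^{4n+2})\big)(1-q^{2n+1})=q^{-2n}(1-q^{6n+3}),
\]
we obtain
\begin{align*}
\frac1{J_{1,2}}\sum_{n\ge0}q^{4n^2+n}(1-q^{6n+3})t_n(q^2)
&=1+\sum_{N\ge0}q^N(-q;q)_{2N}\,(q+q^{2N+2})\\
&=1+q\overline\phi_0(q),
\end{align*}
which is \eqref{eq:phi0}. \qed

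\end{document}
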